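\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{constr}[theo]{Construction}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbM{\mathbb{M}}
\def\ii{\mathrm{i}}
\def\ee{\mathrm{e}}
\def\dd{\mathrm{d}}
\def\cc{\mathrm{c}}
\def\diag{\mathrm{diag}}
\def\FLoc{\mathbf{FLoc}}
\def\Herm{\mathbf{Herm}}
\def\LLL{\mathfrak{L}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cV{\mathcal{V}}
\def\sk{\vspace{2mm}}

\title{Lorentzian bordisms obstruct locally covariant fields of higher spin}
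\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that no free Fermi field of spin greater than $1/2$, and no free massless field of helicity greater than $1$, extends from four-dimensional Minkowski spacetime to a linear locally covariant field theory satisfying the time-slice axiom. No field equation is assumed on curved spacetimes, the dependence on the metric may be arbitrary, and finitely many further fields may be added. The obstructions come from the time evolution that such a theory would assign to spatially homogeneous Lorentzian bordisms between two flat Cauchy surfaces. The Dirac and Maxwell fields show that both bounds are sharp. The case of massive integer spin is left open.
\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
On Minkowski spacetime there is a free quantum field of every mass and every finite spin \cite{Weinberg}. The principle of local covariance \cite{BFV,Verch} asks for more: a theory should be defined on all globally hyperbolic spacetimes at once, functorially with respect to embeddings, and it should satisfy the time-slice axiom. Free fields of spin $0$, $\frac12$ and $1$ meet this requirement. Whether any field of higher spin does is the axiomatic form of an old problem, which goes back to the work of Fierz and Pauli \cite{FP} on external fields and of Buchdahl \cite{Buchdahl} on curved spacetimes.
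\sk

The known obstructions are of two kinds. Those of the first kind start from a field equation. The coupled equation may restrict the background \cite{Buchdahl,AD}, lead to an indefinite anticommutator \cite{JS,BG}, or propagate faster than light \cite{VZ}. The result closest to ours is due to Hack and Makedonski \cite{HM}. They analyze a large family of gravitational couplings for a field of spin $\frac32$ and find that consistency always forces the background to be an Einstein spacetime. See also \cite{SU} for the gravitino on cosmological backgrounds. Obstructions of the second kind start from a stress-energy tensor or from scattering amplitudes. They include the Weinberg-Witten theorem \cite{WW}, its extensions \cite{Porrati,BCM}, and causality bounds for massive particles \cite{AKT}. Neither kind decides the axiomatic question. A locally covariant theory need not come from a differential equation of a prescribed shape, and it need not depend differentiably, or even continuously, on the metric.
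\sk

In this paper we answer the question in the negative for all Fermi fields and all massless fields, within the class of linear theories. Let $\cL$ be a finite direct sum of free fields on Minkowski spacetime, with arbitrary masses and spins. Suppose that $\cL$ is the flat spacetime value of a functor from globally hyperbolic spacetimes to Hermitian vector spaces which satisfies the time-slice axiom. We prove the following two statements.
\begin{itemize}
\item[(A)] If all spins in $\cL$ are half-odd integers, then all of them are equal to $\frac12$ (Theorem \ref{theo:fermi}).
\item[(B)] Every massless summand of $\cL$ has helicity at most $1$ in absolute value, whatever the other summands are (Theorem \ref{theo:massless}).
\end{itemize}
On curved spacetimes we assume no field equation, no positivity and no regularity. The theory may even depend on a choice of frame. To our knowledge, these are the first no-go theorems for higher spin that use the axioms of local covariance alone. They rule out all non-minimal couplings, as well as repairs by finitely many additional free fields.
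\sk

Our method comes from the work of Bunk, MacManus and Schenkel \cite{BMS}. They show that the time-slice axiom equips every algebraic quantum field theory with a time evolution along globally hyperbolic Lorentzian bordisms, and they stress that these bordisms have a large moduli space although they are all cylinders. (Comparing spacetimes through an interpolating metric goes back to \cite{FNW}.) If both collars of a bordism are flat, its evolution is an automorphism of the \textit{known} Minkowski theory, however the theory behaves in the interior. We use bordisms that rescale the three spatial axes. For Fermi fields the evolution is unitary, so we can pass to a limit of infinitely thin bordisms. This limit produces local fields whose equal-time anticommutators contain no derivatives in two of the spatial directions, and there are too few such fields if the spin exceeds $\frac12$. Derivative terms in the anticommutator already play a central role in \cite{JS}, and the conclusion resembles Castrigiano's characterization of Dirac and Weyl fermions by causal localization \cite{Castrigiano}. For massless fields, the existence of the evolution implies that the constraints on Cauchy data cannot detect the spatial metric. For helicity greater than $1$ they do detect it. The mechanism is the one by which Schwarzenberger's vector bundles on the projective plane determine a conic \cite{Schwarzenberger}, but our proof is elementary.
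\sk

Our results have three limitations. They do not exclude massive fields of integer spin $s\geq 2$. They concern linear theories with finitely many species. Finally, they say nothing about theories which are defined only on special backgrounds, such as solutions of the supergravity equations.
\sk

The paper is organized in the following way. Section \ref{sec:prelim} fixes the notion of a linear field theory and describes the free fields on Minkowski spacetime. Section \ref{sec:bordisms} introduces the bordisms and establishes two properties of their time evolution. The no-go theorems are proven in Section \ref{sec:nogo}. In Section \ref{sec:examples} we explain how the Dirac and Maxwell fields escape them, and why the argument stops short of massive bosons.

\section{\label{sec:prelim}Preliminaries}

\subsection{Linear field theories}
A no-go theorem becomes stronger when the theory is allowed to use more background structure. We therefore work with framed spacetimes, as in \cite{Fewster}. This also removes the need to discuss spin structures.

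\begin{defi}\label{def:FLoc}
An object of the category $\FLoc$ is a connected globally hyperbolic Lorentzian $4$-manifold together with a global orthonormal coframe, which fixes its orientation and time-orientation. A morphism is a coframe preserving embedding with open and causally convex image. It is called \textit{Cauchy} if its image contains a Cauchy surface of the target.
\end{defi}

Let $\Herm$ be the category of complex vector spaces with a Hermitian form, which may be indefinite or degenerate, and of linear maps preserving the forms.

\begin{defi}\label{def:linear}
A \textit{linear field theory} is a functor $\LLL:\FLoc\to\Herm$ which satisfies the \textit{time-slice axiom}, i.e.\ it sends Cauchy morphisms to isomorphisms.
\end{defi}

\begin{rem}
A locally covariant free quantum field is obtained by applying the CAR construction to a functor with values in real inner product spaces, or the CCR construction to a functor with values in real presymplectic spaces, see e.g.\ \cite{BG}. Complexifying this functor, and multiplying the form by $\ii$ in the second case, gives a linear field theory. If the functor is defined on oriented and time-oriented spacetimes, or on spin spacetimes, we pull it back to $\FLoc$ using the structure determined by the coframe. A theory with both Bose and Fermi fields gives one linear field theory for each parity.
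\end{rem}

For a connected causally convex open subset $O\subseteq M$, we write $\LLL(M;O)\subseteq\LLL(M)$ for the image of $\LLL(O)\to\LLL(M)$. Suppose that $O\subseteq O'$ are two such subsets and that every inextensible timelike curve in $O'$ meets $O$. By causal convexity, such a curve meets $O$ in a single segment, which is inextensible in $O$. Hence each Cauchy surface of $O$ is one of $O'$, and the time-slice axiom gives
\begin{equation}\label{eqn:timeslice}
\LLL(M;O)\,=\,\LLL(M;O')\quad.
\end{equation}

\subsection{Free fields on Minkowski spacetime}
Let $\bbM\in\FLoc$ be Minkowski spacetime, with coordinates $(t,x)\in\bbR\times\bbR^3$ and the standard coframe. We denote by $D_r:=\{|t|+|x|<r\}$ the double cone of radius $r>0$. Our convention for the Fourier transform is $\hat f(p)=\int \ee^{\ii(p^0t-k\cdot x)}f(t,x)\,\dd t\,\dd^3x$, where $p=(p^0,k)$. The spatial translation $T_y$ by $y\in\bbR^3$ multiplies $\hat f$ by $\ee^{-\ii k\cdot y}$, and $K_j:=-\ii\,\partial/\partial x^j$ multiplies it by $k_j$. Hermitian forms are antilinear in their first argument.
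\sk

A \textit{species} is a triple $(\mu,s,\eta)$ consisting of a mass $\mu\geq0$, a spin $s\in\{0,\frac12,1,\dots\}$ and a chirality $\eta\in\{\pm1\}$. We put $n:=2s$ and denote by $W_n\subseteq(\bbC^2)^{\otimes n}$ the space of symmetric tensors, with its standard inner product $(\,\cdot\,,\,\cdot\,)$. Using the Pauli matrices $\sigma=(\sigma_1,\sigma_2,\sigma_3)$, we define
\begin{equation}
\rho(p)\,:=\,p^0+\eta\,k\cdot\sigma~~,\quad \omega\,:=\,\sqrt{\mu^2+|k|^2}~~,\quad p_\pm\,:=\,(\pm\omega,k)\quad.
\end{equation}
The (anti)commutator of the complex free field of this species \cite{Weinberg} is the Hermitian form
\begin{equation}\label{eqn:form}
\langle f,f'\rangle\,:=\,\sum_\pm\,\pm\int_{\bbR^3}\Big(\hat f(p_\pm),\,\rho(p_\pm)^{\otimes n}\,\hat f'(p_\pm)\Big)\,\frac{\dd^3k}{2\omega}
\end{equation}
on $C^\infty_\cc(\bbM;W_n)$. Its integral kernel is a constant coefficient differential operator applied to the Pauli-Jordan distribution. Hence $\langle f,f'\rangle=0$ if the supports of $f$ and $f'$ are causally disjoint. A test function $f$ lies in the radical of the form if and only if
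\begin{equation}\label{eqn:null}
\rho(p_\pm)^{\otimes n}\,\hat f(p_\pm)\,=\,0\qquad\text{for all }k\in\bbR^3\text{ and both signs.}
\end{equation}
Let $\cL_{\mu,s,\eta}$ be the quotient of $C^\infty_\cc(\bbM;W_n)$ by this radical. We use the same symbol for a test function and its class.

\begin{defi}\label{def:extension}
A \textit{flat theory} is an orthogonal direct sum $\cL=\bigoplus_a\cL_a$ of finitely many spaces $\cL_a=\cL_{\mu_a,s_a,\eta_a}$. We write $\cL(D_r)\subseteq\cL$ for the subspace of classes of test functions supported in $D_r$. An \textit{extension} of $\cL$ is a linear field theory $\LLL$ together with a $\Herm$-isomorphism $\LLL(\bbM)\cong\cL$ which intertwines the translations and identifies $\LLL(\bbM;D_r)$ with $\cL(D_r)$, for all $r>0$.
\end{defi}

\begin{rem}
These are the usual free fields. For $\mu>0$, the other covariant fields of spin $s$, such as those of Dirac, Proca and Rarita-Schwinger, are related to the one above by differential operators in both directions. For $\mu=0$, the space $\cL_{0,s,\eta}$ describes the gauge invariant field strength of helicity $\pm s$. The complexification of a real field is a sum of one or two of the spaces $\cL_{\mu,s,\eta}$.
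\end{rem}

\section{\label{sec:bordisms}Time evolution along homogeneous bordisms}
Following \cite[Section 3]{BMS}, we describe a bordism from $M_0$ to $M_1$ by a zig-zag of Cauchy morphisms
\begin{equation}\label{eqn:zigzag}
M_0~\stackrel{\supseteq}{\longleftarrow}~V_0~\stackrel{i_0}{\longrightarrow}~N~\stackrel{i_1}{\longleftarrow}~V_1~\stackrel{\subseteq}{\longrightarrow}~M_1\quad,
\end{equation}
where the collars $V_0$ and $V_1$ contain marked Cauchy surfaces, the second lying in the future of the first in $N$. A linear field theory $\LLL$ turns all four arrows into isomorphisms. As in \cite[Section 4]{BMS}, the \textit{time evolution} along the bordism is the resulting $\Herm$-isomorphism
\begin{equation}\label{eqn:evolution}
\LLL(V_1\subseteq M_1)\circ\LLL(i_1)^{-1}\circ\LLL(i_0)\circ\LLL(V_0\subseteq M_0)^{-1}\,:\,\LLL(M_0)~\longrightarrow~\LLL(M_1)\quad.
\end{equation}
The following family of bordisms from $\bbM$ to itself is all that we need.

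\begin{constr}\label{constr:bordism}
Let $A=\diag(A_1,A_2,A_3)$ be a positive diagonal matrix and let $\tau>0$. Choose smooth monotone functions $h_j:\bbR\to(0,\infty)$ with $h_j(t)=1$ for $t\leq0$ and $h_j(t)=A_j$ for $t\geq\tau$. Let $N_{A,\tau}$ be $\bbR\times\bbR^3$ with the orthonormal coframe $(\dd t,h_1\dd x^1,h_2\dd x^2,h_3\dd x^3)$. Put
\begin{equation}
c\,:=\,\max\{1,A_1^{-1},A_2^{-1},A_3^{-1}\}~~,\quad c'\,:=\,\max\{1,A_1,A_2,A_3\}~~,\quad C_A\,:=\,c\,c'\quad.
\end{equation}
Causal curves in $N_{A,\tau}$ satisfy $|\dd x/\dd t|\leq c$. Hence the level sets of $t$ are Cauchy surfaces and $N_{A,\tau}\in\FLoc$. We take the collars $V_0=\{t<0\}\subseteq\bbM$ and $V_1=\{t>0\}\subseteq\bbM$, with marked surfaces $\{t=-1\}$ and $\{t=1\}$, and the Cauchy morphisms
\begin{equation}
i_0(t,x)\,:=\,(t,x)~~,\quad i_1(t,x)\,:=\,(t+\tau,A^{-1}x)\quad.
\end{equation}
Given an extension of a flat theory $\cL$, we denote by $S_{A,\tau}:\cL\to\cL$ the time evolution \eqref{eqn:evolution} along this bordism. It is a linear bijection which preserves the Hermitian form.
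\end{constr}

\begin{propo}\label{prop:evolution}
The time evolution $S=S_{A,\tau}$ has the following properties:
\begin{itemize}
\item[(a)] $S\,T_y=T_{Ay}\,S$ for all $y\in\bbR^3$, and $S\,K_j=A_j\,K_j\,S$ for $j=1,2,3$.
\item[(b)] $S\,\cL(D_r)\subseteq\cL(D_{C_A(r+\tau)})$ for all $r>0$.
\end{itemize}
\end{propo}
\begin{proof}
Write $N=N_{A,\tau}$. The translation $x\mapsto x+y$ is an automorphism of $N$ in $\FLoc$. It restricts along $i_0$ to the translation by $y$ and along $i_1$ to the translation by $Ay$. The first identity in (a) follows by functoriality. It implies $\langle S^{-1}f',T_yf\rangle=\langle f',T_{Ay}Sf\rangle$ for all $f,f'\in\cL$. Both sides are smooth in $y$. Differentiating at $y=0$, and using that the form on $\cL$ is non-degenerate, we obtain the second identity.
\sk

For (b), set $R:=c\,(r+\tau)$ and $b_\pm:=|x|\pm c\,(t-\tau)$. Along future directed causal curves in $N$, the function $b_+$ is non-decreasing and $b_-$ is non-increasing. The bounded convex set $O:=\{b_+<R,~b_-<R\}$ is therefore causally convex in $N$, and so is $O^+:=O\cap\{t>\tau\}$. An inextensible timelike curve in $O$ has a future endpoint on $\partial O$. At this point $b_-<R$, hence $b_+=R$ and $t>\tau$. Thus the curve meets $O^+$, and \eqref{eqn:timeslice} gives $\LLL(N;O)=\LLL(N;O^+)$.

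The time-reversed argument in $\bbM$ shows that $\cL(D_r)=\LLL(\bbM;D_r^-)$, where $D_r^-:=D_r\cap V_0$. From the definitions we have $i_0(D_r^-)\subseteq O$ and $i_1^{-1}(O^+)\subseteq D_{c'R}$. The first half of the zig-zag \eqref{eqn:zigzag} therefore maps $\cL(D_r)$ into $\LLL(N;O)=\LLL(N;O^+)$, and the second half maps this space into $\cL(D_{c'R})$.
\end{proof}

Note that $C_A$ does not depend on $\tau$. A thin bordism can thus rescale space by any given amount while spreading observables by as little as we wish. From here on, curved spacetimes enter only through Proposition \ref{prop:evolution}.

\section{\label{sec:nogo}No-go theorems for higher spin}

\subsection{Fermi fields}
In this subsection $\cL$ is a flat theory in which every $n_a=2s_a$ is odd. For odd $n$ we have $\pm\rho(p_\pm)^{\otimes n}=(\omega\pm\eta\,k\cdot\sigma)^{\otimes n}\geq0$, so the form \eqref{eqn:form} is positive. For each species $a$ and each $k\neq0$, define the positive semi-definite operators
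\begin{equation}
B_a^\pm(k)\,:=\,(2\omega_a)^{-1/2}\,\Big((\omega_a\pm\eta_a\,k\cdot\sigma)^{1/2}\Big)^{\otimes n_a}
\end{equation}
on $W_{n_a}$. They are continuous in $k$ and have norm at most $(2\omega_a)^{(n_a-1)/2}$. The range $\cE^\pm_{a,k}$ of $B_a^\pm(k)$ has dimension $n_a+1$ if $\mu_a>0$, and dimension $1$ if $\mu_a=0$. Hence the spaces $\cE_k:=\bigoplus_{a,\pm}\cE^\pm_{a,k}$ form a continuous Hermitian vector bundle $\cE$ over $\bbR^3\setminus\{0\}$, of some finite rank $d$. Let $\cK$ be the Hilbert space of its square integrable sections. By \eqref{eqn:form}, the formula
\begin{equation}
(Jf)(k)\,:=\,\Big(B_a^\pm(k)\,\hat f_a(\pm\omega_a,k)\Big)_{a,\pm}
\end{equation}
defines an isometry $J:\cL\to\cK$.
\sk

We next describe the fields and their first time derivatives at the origin. Let $\alpha=(a,w,j)$ run over the finite set of triples consisting of a species $a$, an element $w$ of a fixed basis of $W_{n_a}$, and $j\in\{0,1\}$. Define a continuous section of $\cE$ by
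\begin{equation}
u_\alpha(k)\,:=\,\Big(\omega_a^j\,B_a^+(k)\,w\,,~(-\omega_a)^j\,B_a^-(k)\,w\Big)\,\in\,\cE^+_{a,k}\oplus\cE^-_{a,k}\,\subseteq\,\cE_k\quad.
\end{equation}
These sections are polynomially bounded, and they span $\cE_k$ for every $k\neq0$. Fix $\chi\in C^\infty_\cc(D_1)$ with integral $1$. Set $\chi_r:=r^{-4}\chi(\,\cdot\,/r)$ and $f^r_\alpha:=(\ii\partial_t)^j\chi_r\,w\in\cL_a(D_r)$. Then
\begin{equation}\label{eqn:approx}
\lim_{r\to0}\,(Jf_\alpha^r)(k)\,=\,u_\alpha(k)\qquad\text{and}\qquad\|(Jf_\alpha^r)(k)\|\,\leq\,\|\chi\|_{L^1}\,\|u_\alpha(k)\|\quad.
\end{equation}

The range of $J$ is dense. Indeed, if $\psi\in\cK$ is orthogonal to all translates $JT_yf^r_\alpha$, then the integrable function $k\mapsto(\psi(k),(Jf^r_\alpha)(k))$ has vanishing Fourier transform. Letting $r\to0$ along a sequence, we see that $\psi(k)$ is orthogonal to all $u_\alpha(k)$ for almost every $k$, hence $\psi=0$.

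\begin{lem}\label{lem:kernel}
Suppose that $\cL$ has an extension. For all $A$ and $\tau$ there is a measurable family of unitaries $U(k):\cE_{Ak}\to\cE_k$ such that each function
\begin{equation}
F_{\beta\alpha}(k)\,:=\,\big(u_\beta(k),\,U(k)\,u_\alpha(Ak)\big)
\end{equation}
has its distributional Fourier transform supported in the ball $\{|y|\leq C_A\tau\}$.
\end{lem}
\begin{proof}
The map $S=S_{A,\tau}$ is an isometric bijection of a dense subspace of $\cK$, so it extends to a unitary. The dilation $(D\psi)(k):=(\det A)^{1/2}\,\psi(Ak)$ is a unitary from $\cK$ onto the square integrable sections of the bundle $k\mapsto\cE_{Ak}$, and $D\,T_y=T_{Ay}\,D$. By Proposition \ref{prop:evolution} (a), the unitary $SD^{-1}$ intertwines the multiplications by $\ee^{-\ii k\cdot y}$, and hence the multiplications by all bounded measurable functions. It is therefore decomposable \cite[Section IV.8]{Takesaki}, i.e.
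\begin{equation}
(S\psi)(k)\,=\,(\det A)^{1/2}\,U(k)\,\psi(Ak)
\end{equation}
for a measurable family of unitaries $U(k)$. It follows that
\begin{equation}\label{eqn:pairing}
\big\langle T_yf^r_\beta,\,Sf_\alpha^r\big\rangle\,=\,(\det A)^{1/2}\int\ee^{\ii k\cdot y}\,\Big((Jf^r_\beta)(k),\,U(k)\,(Jf_\alpha^r)(Ak)\Big)\,\dd^3k\quad.
\end{equation}
By Proposition \ref{prop:evolution} (b), the class $Sf^r_\alpha$ has a representative supported in $D_{C_A(r+\tau)}$. For $|y|>r+C_A(r+\tau)$ this double cone is causally disjoint from the support of $T_yf^r_\beta$, so \eqref{eqn:pairing} vanishes. By \eqref{eqn:approx} and dominated convergence, the inner product under the integral tends to $F_{\beta\alpha}$ as a tempered distribution when $r\to0$. This proves the claim.
\end{proof}

We now let the bordisms become infinitely thin, while they contract two spatial directions by larger and larger factors. Unitarity provides the bound that is needed to take this limit.

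\begin{propo}\label{prop:limit}
Suppose that $\cL$ has an extension. Then there are continuous sections $v_\alpha$ of $\cE$ over $\{k_3\neq0\}$ with the following properties:
\begin{itemize}
\item[(i)] The functions $k\mapsto(u_\beta(k),v_\alpha(k))$ are restrictions of polynomials.
\item[(ii)] The norm $\|v_\alpha(k)\|$ depends only on $k_3$.
\item[(iii)] The vectors $v_\alpha(k)$ span $\cE_k$, for every $k$ with $k_3\neq0$.
\end{itemize}
\end{propo}
\begin{proof}
Apply Lemma \ref{lem:kernel} to $A_{(\ell)}=\diag(\ell^{-1},\ell^{-1},1)$ and $\tau_\ell=\ell^{-2}$, for $\ell=1,2,\dots$. We obtain unitaries $U_\ell(k)$ and functions $F^\ell_{\beta\alpha}$ whose Fourier transforms are supported in $\{|y|\leq\ell^{-1}\}$. Since $|A_{(\ell)}k|\leq|k|$, the estimate
\begin{equation}
|F^\ell_{\beta\alpha}(k)|\,\leq\,\|u_\beta(k)\|\,\|u_\alpha(A_{(\ell)}k)\|
\end{equation}
bounds these functions by one polynomial in $|k|$ which is independent of $\ell$. Fix a Schwartz function $\kappa$ whose Fourier transform equals $1$ near the closed unit ball. Then $F^\ell_{\beta\alpha}=\kappa\ast F^\ell_{\beta\alpha}$ almost everywhere. The right-hand sides are smooth, and they and their first derivatives are polynomially bounded, uniformly in $\ell$. By the Arzel\`a-Ascoli theorem we may pass to a subsequence along which they converge, for all $\alpha$ and $\beta$, locally uniformly and as tempered distributions. Each limit $F_{\beta\alpha}$ has Fourier transform supported at the origin, so it is a polynomial.
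\sk

Put $v^\ell_\alpha(k):=U_\ell(k)\,u_\alpha(A_{(\ell)}k)$. The operator $\Theta(k):=\sum_\beta u_\beta(k)\,(u_\beta(k),\,\cdot\,)$ on $\cE_k$ is invertible and continuous in $k\neq0$, because the $u_\beta$ span $\cE$. We have $v^\ell_\alpha=\sum_\beta F^\ell_{\beta\alpha}\,\Theta^{-1}u_\beta$. Hence $v_\alpha^\ell$ converges almost everywhere to the continuous section $v_\alpha:=\sum_\beta F_{\beta\alpha}\,\Theta^{-1}u_\beta$. Taking limits of inner products, and using that $U_\ell(k)$ is unitary, we find
\begin{equation}\label{eqn:gram}
\big(u_\beta(k),v_\alpha(k)\big)\,=\,F_{\beta\alpha}(k)~~,\quad
\big(v_\beta(k),v_\alpha(k)\big)\,=\,\big(u_\beta(0,0,k_3),u_\alpha(0,0,k_3)\big)
\end{equation}
for almost every $k$. By continuity, both identities hold for all $k$ with $k_3\neq0$. They imply (i) and (ii). The Gram matrix on the right-hand side of the second identity has rank $d=\dim\cE_k$, which gives (iii).
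\end{proof}

To show that such sections cannot exist for higher spin, we use the Lorentz transformations that fix the third axis. They are covered by the group
\begin{equation}
SU(1,1)\,=\,\bigg\{g=\begin{pmatrix}z&\zeta\\ \bar\zeta&\bar z\end{pmatrix}\,:\,|z|^2-|\zeta|^2=1\bigg\}\quad.
\end{equation}

\begin{lem}\label{lem:growth}
Let $n\geq2$, and let $\varphi$ be a function on $SU(1,1)$ which is given by a polynomial in $z,\bar z,\zeta,\bar\zeta$. Suppose that
\begin{equation}
\varphi(\ee^{\ii\theta}z,\ee^{-\ii\theta}\zeta)\,=\,\ee^{-\ii n\theta}\,\varphi(z,\zeta)\qquad\text{and}\qquad|\varphi(z,\zeta)|\,\leq\,C\,(1+|\zeta|)\quad,
\end{equation}
for all $\theta\in\bbR$ and some constant $C$. Then $\varphi=0$.
\end{lem}
\begin{proof}
Decompose $\varphi$ into its finitely many Fourier components $\varphi_{l,l'}$ with respect to the phases of $z$ and $\zeta$. Each component is an average of rotated copies of $\varphi$, weighted by a character, so it obeys the same bound. Using $|z|^2=1+|\zeta|^2$, we can write $\varphi_{l,l'}=z^{[l]}\,\zeta^{[l']}\,q(|\zeta|^2)$ with a polynomial $q$. Here $z^{[l]}$ stands for $z^l$ if $l\geq0$ and for $\bar z^{\,-l}$ if $l<0$. The transformation law allows only components with $l-l'=-n$, and for these $|l|+|l'|\geq n$. If $q\neq0$, then $|\varphi_{l,l'}|$ grows at least like $|\zeta|^n$, which contradicts the bound.
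\end{proof}

\begin{theo}\label{theo:fermi}
Let $\cL$ be a flat theory in which all spins are half-odd integers, with arbitrary masses $\mu_a\geq0$. If $\cL$ has an extension, then $s_a=\frac12$ for all $a$.
\end{theo}
\begin{proof}
Suppose that some species $a$ has $n=2s_a\geq3$. We fix it and drop its index. Let $v$ be any of the sections $v_\alpha$ from Proposition \ref{prop:limit}, and let $v^\pm(k)$ be its components in $\cE^\pm_{a,k}$. By property (i), the $W_n$-valued functions
\begin{equation}
Q_0\,:=\,B^+v^++B^-v^-\qquad\text{and}\qquad Q_1\,:=\,\omega\,\big(B^+v^+-B^-v^-\big)
\end{equation}
are polynomials in $k$. The polynomial $Q(p):=p^0\,Q_0(k)+Q_1(k)$ on $\bbR^4$ then satisfies
\begin{equation}\label{eqn:Q}
Q(p_+)\,=\,2\omega\,B^+(k)\,v^+(k)\,=\,(2\omega)^{1/2}\,\big(\rho(p_+)^{1/2}\big)^{\otimes n}\,v^+(k)\qquad\text{for }k_3\neq0\quad.
\end{equation}

Put $m:=\sqrt{\mu^2+1}$. Every $g\in SU(1,1)$ satisfies $g\sigma_3g^\dagger=\sigma_3$. We define $p(g)\in\bbR^4$ by
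\begin{equation}
\rho(p(g))\,:=\,g\,(m+\sigma_3)\,g^\dagger\,=\,\begin{pmatrix}m(1+2|\zeta|^2)+1&2m\,z\zeta\\ 2m\,\bar z\bar\zeta&m(1+2|\zeta|^2)-1\end{pmatrix}\quad.
\end{equation}
This matrix has determinant $m^2-1=\mu^2$. Hence $p(g)$ lies on the upper mass shell, with $\omega=m(1+2|\zeta|^2)$ and $k_3=\eta$. Let $e:=(1,0)\in\bbC^2$ and $\xi(g):=(g^\dagger)^{-1}e=(z,-\bar\zeta)$, and consider the polynomial function
\begin{equation}
\varphi(g)\,:=\,\big(\xi(g)^{\otimes n},\,Q(p(g))\big)\quad.
\end{equation}
The substitution $(z,\zeta)\mapsto(\ee^{\ii\theta}z,\ee^{-\ii\theta}\zeta)$ fixes $p(g)$ and multiplies $\xi(g)$ by $\ee^{\ii\theta}$, so it multiplies $\varphi$ by $\ee^{-\ii n\theta}$. Furthermore, we have $\|\rho(p(g))^{1/2}\xi(g)\|^2=(e,(m+\sigma_3)e)=m+1$. Together with \eqref{eqn:Q}, this gives
\begin{equation}
|\varphi(g)|\,\leq\,(2\omega)^{1/2}\,(m+1)^{n/2}\,\|v^+(k)\|\,\leq\,C\,(1+|\zeta|)\quad,
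\end{equation}
where the last step uses property (ii) on the plane $k_3=\eta$. By Lemma \ref{lem:growth}, $\varphi=0$.
\sk

Now take $g=1$. Then $k=k_\ast:=(0,0,\eta)$ and $\rho=m+\sigma_3$, which has $e$ as an eigenvector with eigenvalue $m+1>0$. Thus $e^{\otimes n}$ is a non-zero vector in $\cE^+_{a,k_\ast}$, also when $\mu=0$, and
\begin{equation}
0\,=\,\varphi(1)\,=\,(2m)^{1/2}\,(m+1)^{n/2}\,\big(e^{\otimes n},v^+(k_\ast)\big)\quad.
\end{equation}
Since $v=v_\alpha$ was arbitrary, $e^{\otimes n}$ is orthogonal to all $v_\alpha(k_\ast)$. This contradicts property (iii).
\end{proof}

\begin{rem}\label{rem:variants}
The proof uses the spaces $\LLL(\bbM)$ and $\LLL(\bbM;D_r)$ only through their closures in $\cK$. It therefore applies equally to theories whose flat spacetime values are completions of the test function spaces. If all masses are positive, then $\cE$ and the $u_\alpha$ extend continuously over $k=0$, and one may take $A_{(\ell)}=\ell^{-1}\,\mathrm{id}$ in Proposition \ref{prop:limit}. In this case, spatially flat Friedmann spacetimes and their subregions already obstruct the extension.
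\end{rem}

\subsection{Massless fields}
We now let $\cL$ be an arbitrary flat theory. The form may be indefinite, so there is no bound that would allow a limit of thin bordisms. We use instead the algebraic relation $S\,K_j=A_j\,K_j\,S$.
\sk

Let $\cV(\cL)$ be the space of all linear functionals $\phi$ on $\cL$ with $\phi\circ K_j=0$ for $j=1,2,3$. No continuity is required. For a complex $2$-plane $\Pi\subset\bbC^3$, let $\cV_\Pi(\cL)\subseteq\cV(\cL)$ be the subspace of those $\phi$ with the following property: for every $\nu\in\Pi$ there is a linear functional $\phi_\nu$ on $\cL$ such that
\begin{equation}\label{eqn:lift}
\phi_\nu\circ K_j\,=\,\nu_j\,\phi\qquad\text{for }j=1,2,3\quad.
\end{equation}
One can think of $\phi$ as constant Cauchy data for which the linear data $(\nu\cdot x)\,\phi$ satisfy the constraints, for all $\nu\in\Pi$. We put
\begin{equation}
\delta(\Pi)\,:=\,\dim\cV_\Pi(\cL)~~,\quad\delta_a(\Pi)\,:=\,\dim\cV_\Pi(\cL_a)\quad.
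\end{equation}
As the $K_j$ preserve the summands of $\cL$, we have $\delta=\sum_a\delta_a$.

\begin{lem}\label{lem:generic}
Each $\delta_a$ is finite, and it attains its minimum on a non-empty Zariski open subset of the variety of complex $2$-planes in $\bbC^3$.
\end{lem}
\begin{proof}
A test function $f$ with $\int f(t,x)\,\dd^3x=0$ for all $t$ is of the form $\sum_jK_jf_j$, with test functions $f_j$. Thus every $\phi\in\cV(\cL_a)$ factors through spatial integration and defines a functional on $C^\infty_\cc(\bbR;W_{n_a})$. By \eqref{eqn:null}, the range of $\partial_t^2+\sum_jK_j^2+\mu_a^2$ is zero in $\cL_a$. Hence this functional vanishes on the range of $\partial_t^2+\mu_a^2$, which has finite codimension. So $\cV(\cL_a)$ is finite-dimensional.

Condition \eqref{eqn:lift} says that $\phi\otimes\nu$ lies in a certain fixed subspace of $\cV(\cL_a)\otimes\bbC^3$. If $\nu,\nu'$ is a basis of $\Pi$, then $\cV_\Pi(\cL_a)$ is therefore the kernel of a matrix which depends linearly on $(\nu,\nu')$. The rank of such a matrix is maximal on a non-empty Zariski open set.
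\end{proof}

\begin{lem}\label{lem:jump}
Let $a$ be a species with $\mu_a=0$ and $s_a\geq\frac32$. Then
\begin{equation}
\delta_a(\Pi_0)\,\geq\,1\qquad\text{and}\qquad\delta_a(\Pi_1)\,=\,0\quad,
\end{equation}
where $\Pi_0:=\{3\nu_1+5\ii\,\nu_2+4\nu_3=0\}$ and $\Pi_1:=\{\nu_3=0\}$.
\end{lem}
\begin{proof}
Write $n=2s_a\geq3$ and $\eta=\eta_a$. For $\lambda,\tilde\lambda\in\bbC^2$, let $p(\lambda,\tilde\lambda)\in\bbC^4$ be the complex momentum for which $\rho(p)$ has the matrix entries $\rho(p)_{il}=\tilde\lambda_i\lambda_l$. To a test function $f$ we assign the entire function
\begin{equation}
\Phi_f(\lambda,\tilde\lambda)\,:=\,\lambda^{\otimes n}\cdot\hat f\big(p(\lambda,\tilde\lambda)\big)\quad,
\end{equation}
where the dot is the bilinear contraction. The two halves of the real light cone are parametrized by $\tilde\lambda=\pm\bar\lambda$. Condition \eqref{eqn:null} says that $\Phi_f$ vanishes on these two sets. An entire function which vanishes on $\{\tilde\lambda=\bar\lambda\}$ is zero. Hence $f=0$ in $\cL_a$ if and only if $\Phi_f=0$.

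The operators $L_\pm:=\eta\,(K_1\pm\ii K_2)$ and $L_0:=2\eta\,K_3$ act on $\Phi_f$ by multiplication with
\begin{equation}
l_+\,=\,\lambda_1\tilde\lambda_2~~,\quad l_-\,=\,\lambda_2\tilde\lambda_1~~,\quad l_0\,=\,\lambda_1\tilde\lambda_1-\lambda_2\tilde\lambda_2\quad,
\end{equation}
and these functions satisfy
\begin{equation}\label{eqn:syzygy}
\lambda_2^2\,l_+-\lambda_1^2\,l_-+\lambda_1\lambda_2\,l_0\,=\,0\quad.
\end{equation}

\noindent\underline{\textit{The plane $\Pi_0$:}} Fix $\lambda=(1,2)$. The linear map which sends $\tilde\lambda$ to the spatial part $\nu\in\bbC^3$ of $p(\lambda,\tilde\lambda)$ is injective. By \eqref{eqn:syzygy}, its image is $\Pi_0$. Define functionals on $\cL_a$ by
\begin{equation}
\phi(f)\,:=\,\Phi_f(\lambda,0)~~,\quad\phi_\nu(f)\,:=\,\frac{\dd}{\dd z}\Big\vert_{z=0}\Phi_f(\lambda,z\tilde\lambda)\quad.
\end{equation}
From $\Phi_{K_jf}(\lambda,z\tilde\lambda)=z\,\nu_j\,\Phi_f(\lambda,z\tilde\lambda)$ we see that $\phi\circ K_j=0$ and that \eqref{eqn:lift} holds. As $\phi(f)=\lambda^{\otimes n}\cdot\hat f(0)$ is not identically zero, we conclude that $\delta_a(\Pi_0)\geq1$.
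\sk

\noindent\underline{\textit{The plane $\Pi_1$:}} Let $w_0,\dots,w_n$ be the basis of $W_n$ with $\lambda^{\otimes n}\cdot w_j=\lambda_1^{n-j}\lambda_2^j$ for all $\lambda$. By \eqref{eqn:syzygy}, every scalar test function $\chi$ satisfies
\begin{equation}\label{eqn:constraint}
L_+(\chi\,w_{j+2})-L_-(\chi\,w_j)+L_0(\chi\,w_{j+1})\,=\,0\quad\text{in }\cL_a~,\qquad 0\leq j\leq n-2\quad.
\end{equation}
Let $\phi\in\cV_{\Pi_1}(\cL_a)$. Using \eqref{eqn:lift} for $\nu=\frac{\eta}{2}(1,\mp\ii,0)\in\Pi_1$, we obtain functionals $\phi_\pm$ with $\phi_\pm\circ L_\pm=\phi$ and $\phi_\pm\circ L_\mp=\phi_\pm\circ L_0=0$. Applying $\phi_+$ to \eqref{eqn:constraint} gives $\phi(\chi\,w_j)=0$ for $2\leq j\leq n$. Applying $\phi_-$ gives $\phi(\chi\,w_j)=0$ for $0\leq j\leq n-2$. Since $n\geq3$, these two ranges cover all indices, and $\phi=0$.
\end{proof}

\begin{theo}\label{theo:massless}
Let $\cL$ be any flat theory. If $\cL$ has an extension, then $s_a\leq1$ for every species with $\mu_a=0$.
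\end{theo}
\begin{proof}
Let $S=S_{A,\tau}$. If $\phi$ and $\phi_\nu$ satisfy \eqref{eqn:lift}, then Proposition \ref{prop:evolution} (a) gives
\begin{equation}
(\phi_\nu\circ S)\circ K_j\,=\,A_j\,\nu_j\,(\phi\circ S)\quad.
\end{equation}
Together with the same computation for $S^{-1}$, this shows that $\phi\mapsto\phi\circ S$ is an isomorphism from $\cV_\Pi(\cL)$ to $\cV_{A\Pi}(\cL)$. Hence $\delta(A\Pi_0)=\delta(\Pi_0)$ for all positive diagonal matrices $A$.

The plane $A\Pi_0$ has the homogeneous coordinates $[3/A_1:5\ii/A_2:4/A_3]$, so these planes form a Zariski dense set. By Lemma \ref{lem:generic}, we can choose $A$ such that all of the finitely many functions $\delta_a$ attain their minimum at $A\Pi_0$. Then $\delta_a(\Pi_0)\geq\delta_a(A\Pi_0)$ for all $a$. By Lemma \ref{lem:jump}, this inequality is strict for any massless species with $s_a\geq\frac32$. If there were such a species, summing over $a$ would give $\delta(\Pi_0)>\delta(A\Pi_0)$, which is a contradiction.
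\end{proof}

\begin{rem}
In this proof $\tau$ is arbitrary, and $A$ can be chosen in any neighborhood of the identity. Thus an arbitrarily weak and slow anisotropic expansion already obstructs the extension. In contrast, the proof of Theorem \ref{theo:fermi} needs thin bordisms, whose curvature is large compared with the squared masses. That theorem does not conflict with the use of massive higher-spin fields as effective descriptions on weakly curved backgrounds.
\end{rem}

\section{\label{sec:examples}Comparing with the Dirac and Maxwell fields}
This section checks the two obstructions against the fields which are known to be locally covariant. Nothing in it is used in the proofs above.

\paragraph*{Spin $\frac12$:} The Weyl and Dirac fields define linear field theories \cite{BG,Sanders}, which extend $\cL_{0,1/2,\eta}$ and $\cL_{\mu,1/2,\eta}$. On $N_{A,\tau}$, the Dirac equation for the rescaled spinor $(h_1h_2h_3)^{1/2}\psi$ has the Hamiltonian $\sum_jh_j(t)^{-1}\gamma^0\gamma^jK_j+\mu\gamma^0$. For fixed $A$ and $\tau\to0$, the time evolution tends to the unitary which simply relabels the Cauchy data by $x\mapsto Ax$. This is possible because the equal-time anticommutator of $\psi$ contains no derivatives. In the proof of Theorem \ref{theo:fermi}, this case corresponds to $n=1$, where the conclusion of Lemma \ref{lem:growth} fails for $\varphi=\bar z$.

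For spin $\frac32$, the equal-time anticommutator of the field is $(B^+)^2+(B^-)^2$. At $k=(0,0,k_3)$ its eigenvalue on $e^{\otimes3}$ is
\begin{equation}
\frac{(\omega+k_3)^3+(\omega-k_3)^3}{2\omega}\,=\,\mu^2+4k_3^2\quad.
\end{equation}
For $\mu>0$ this singles out a length scale, which is not preserved when space is rescaled. The proof of Theorem \ref{theo:fermi} shows that no other choice of local field variables can remove the derivatives.

\paragraph*{Helicity $0$ and $1$:} The massless Klein-Gordon field extends $\cL_{0,0,\eta}$. The self-dual and anti-self-dual parts of the complexified Maxwell field strength \cite{DL} extend $\cL_{0,1,\pm1}$. Their only constraint says that a vector density is divergence free, and this statement does not involve the spatial metric. Accordingly, $\delta_a(\Pi)=1$ for every plane $\Pi$. In the proof of Lemma \ref{lem:jump}, the case $n=2$ is the last one in which the two ranges of indices leave a gap.
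\sk

Taking direct sums of these examples, we see that the bounds in Section \ref{sec:nogo} are optimal.

\begin{cor}
Let $\cL$ be a flat theory in which all spins are half-odd integers, or in which all masses vanish. Then $\cL$ has an extension if and only if $s_a\leq1$ for all $a$.
\end{cor}

\paragraph*{Massive bosons:} Neither argument applies to a massive field of integer spin. The form \eqref{eqn:form} is then indefinite, so it does not bound the evolution along thin bordisms. The Cauchy data of the field in \eqref{eqn:form} obey no constraints, so $\delta_a$ is constant. We do not know whether $\cL_{\mu,s,\eta}$ has an extension for $\mu>0$ and integer $s\geq2$.

\end{document}
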